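\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Div}{\operatorname{Div}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title{Prescribing and bounding divergence in finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every superadditive function, however slowly or quickly it grows, is the divergence of a one-ended finitely generated group. In contrast, we prove that a one-ended finitely generated group with no infinite locally finite subgroup has at most exponential divergence. Among superadditive functions growing at least like $r\log\log r$, this exponential bound is the only obstruction to being the divergence of a torsion-free group.
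\end{abstract}

\maketitle

\section{Introduction}

The divergence $\Div_G(r)$ of a one-ended finitely generated group $G$ measures how long a path between two points at distance at most $r$ may have to be, if it must stay out of a large ball lying between them. Up to the usual equivalence $\asymp$ of functions, it is a quasi-isometry invariant.

Levcovitz determined which functions occur for one-ended right-angled Coxeter groups: they are the polynomials and the exponential \cite{Lev}. In this article we take up the same question for all finitely generated groups, a problem which Gruber--Sisto describe as wide open \cite{GS}. Recall that $f\colon[0,\infty)\to[0,\infty)$ is \emph{superadditive} if $f(r+s)\ge f(r)+f(s)$. This holds whenever $f(0)=0$ and $f(r)/r$ is non-decreasing.

\begin{introtheorem}\label{thm:A}
For every superadditive function $f$ there is a one-ended finitely generated group $G$ with $\Div_G\asymp f$.
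\end{introtheorem}

The function in Theorem~\ref{thm:A} is prescribed at all scales. It may be barely superlinear, it may outgrow every computable function, and it may alternate between the two. Our second theorem shows that divergence beyond the exponential always has an algebraic cause.

\begin{introtheorem}\label{thm:B}
Let $G$ be a one-ended finitely generated group. If $G$ has no infinite locally finite subgroup, then $\Div_G\preceq e^r$. The same bound holds if $G$ has property~\textup{(T)}.
\end{introtheorem}

The exponential bound was known for finitely presented groups \cite[Lemma~6.15]{Sis}, where the proof relies on the relators having bounded length. Theorem~\ref{thm:B} makes no assumption on the presentation. It covers all one-ended finitely generated groups which are torsion-free, or linear in characteristic zero, or subgroups of hyperbolic groups, CAT(0) groups or mapping class groups. For torsion-free groups we also prove a converse.

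\begin{introtheorem}\label{thm:C}
Let $f$ be a superadditive function with $f\succeq r\log\log r$. Then the following are equivalent:
\begin{enumerate}
\item $f\asymp \Div_G$ for a one-ended, finitely generated, torsion-free group $G$.
\item $f\asymp \Div_G$ for a one-ended, finitely generated group $G$ with no infinite locally finite subgroup.
\item $f\preceq e^r$.
\end{enumerate}
\end{introtheorem}

We make no claim about functions which are not equivalent to superadditive ones, and we do not know whether the lower bound $r\log\log r$ can be dropped from Theorem~\ref{thm:C}.

Our results give positive answers to both parts of a question of Sisto \cite[Question~6.14]{Sis}.

\begin{introcorollary}\label{cor:D}
\leavevmode
\begin{enumerate}
\item There is a one-ended group $G$ of superexponential divergence with $e^r\Div_G(r)\not\asymp\Div_G(r)$.
\item There are two one-ended, properly relatively hyperbolic groups with isomorphic peripheral subgroups and inequivalent divergence.
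\end{enumerate}
\end{introcorollary}

Let us recall what was known. The study of divergence goes back to Gromov \cite{Gro} and to Gersten, who found CAT(0) groups of quadratic divergence \cite{Ger}. Polynomials of every degree were realized by Macura \cite{Mac} and Behrstock--Dru\c{t}u \cite{BD}, and within right-angled Coxeter groups by Dani--Thomas \cite{DT}. Olshanskii--Osin--Sapir \cite{OOS} and Gruber--Sisto \cite{GS} built infinitely presented groups whose divergence is neither polynomial nor exponential, by estimating it rather than computing it. Brady--Tran realized the functions $r^n\log r$ for $n\ge2$, and $r^\alpha$ for a dense set of $\alpha\ge 2$ \cite{BT}. Their groups are finitely presented, while ours are given by infinite presentations.

The proof of Theorem~\ref{thm:B} has two steps. In Section~\ref{sec:limits} we show that a one-ended group with no infinite locally finite subgroup cannot be approximated from above by splittings over finite groups. For free products this is a theorem of Delzant, building on work of Scott \cite{Sco,Swa}. To allow finite edge groups of unbounded order, we replace Scott's complexity by an ordinal. In Section~\ref{sec:cuts} we show that if the exponential bound fails, then such approximations exist.

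The groups of Theorems~\ref{thm:A} and~\ref{thm:C} are introduced in Section~\ref{sec:family}. Their relations have the shape of those in the Rips construction \cite{Rips}. Each relation lets one push a path a given distance away while stretching it by a given factor. As in \cite{BT}, the divergence is governed by the way a subgroup is distorted. In Section~\ref{sec:bounds} we choose the parameters and prove that no cheaper detours exist. The hardest case is that of a nearly linear function, where we use property (T) to show that a randomly chosen path is hard to bypass. Section~\ref{sec:main} assembles the proofs.

\section{Preliminaries}\label{sec:prelim}

\emph{We fix notation and collect the facts about divergence, trees and diagrams which are needed later.}

\subsection{Divergence}
Let $G$ be an infinite group with a finite generating set. We write $|g|$ for word length, and $B(R)$ and $\bar B(R)$ for the open and closed balls about $1$ in the Cayley graph. Given $x,x'\in G$ with $\rho=\min\{|x|,|x'|\}>0$, a \emph{detour} from $x$ to $x'$ is a path between them which avoids $B(\rho/2-2)$. The \emph{divergence} $\Div_G(r)$ is the supremum, over such pairs with $d(x,x')\le r$, of the length of a shortest detour.

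We write $f\preceq g$ if there is $A$ with $f(r)\le Ag(Ar+A)+Ar+A$ for all $r$, and $f\asymp g$ if $f\preceq g\preceq f$. The class of $\Div_G$ is a quasi-isometry invariant, and $\Div_G$ is finite-valued exactly when $G$ is one-ended \cite[Section~3]{DMS}.

\begin{lemma}\label{lem:easy}
Let $x,x'$ and $\rho$ be as above, with $d(x,x')\le r$.
\begin{enumerate}
\item A geodesic from $x$ to $x'$ is either a detour or is contained in $\bar B(2r)$.
\item On any bi-infinite geodesic through $x$, one of the two rays starting at $x$ avoids $B(\rho/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the first alternative holds if $\rho\ge r$ and the second if $\rho<r$. If (2) failed, each ray would contain a point of $B(\rho/2)$. Each of these points is more than $\rho/2$ from $x$, so they are more than $\rho$ apart, which is impossible.
\end{proof}

\subsection{Trees}
Let $\Gamma$ be a finitely generated group. Throughout, a \emph{$\Gamma$-tree} is a simplicial tree on which $\Gamma$ acts cocompactly, without inversions, and \emph{with finite edge stabilizers}. A subgroup is \emph{elliptic} if it fixes a vertex. An \emph{elementary collapse} collapses the orbit of an edge whose endpoints lie in different orbits and whose stabilizer equals that of an endpoint. It does not change the elliptic subgroups. A tree is \emph{reduced} if it admits no elementary collapse. We use the following facts; see \cite{Ser,GL}.

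\begin{enumerate}
\item[(T1)] The vertex stabilizers of a $\Gamma$-tree $X$ are finitely generated. A finitely generated subgroup $\Gamma'$ acts cocompactly on some subtree, which we denote by $X|\Gamma'$.
\item[(T2)] Given a $\Gamma$-tree $Y$, a vertex $v$ and a $\Gamma_v$-tree $Y_v$, one can \emph{blow up} $Y$ to a new $\Gamma$-tree by equivariantly replacing $v$ with $Y_v$.
\item[(T3)] Let $\pi\colon\Gamma\to G$ be a homomorphism, let $Y$ be a $\Gamma$-tree, and let $M$ be generated by the elliptic elements of $\ker\pi$. Then $Y/M$ is a $\Gamma/M$-tree with the same quotient graph. Its vertex stabilizers map isomorphically onto the groups $\pi(\Gamma_v)$.
\item[(T4)] Two $\Gamma$-trees with the same elliptic subgroups are related by finitely many elementary collapses and their inverses \cite[Theorem~1.1]{For}. (The intermediate trees may have infinite edge stabilizers.)
\end{enumerate}

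Let $w$ be a conjugation-invariant function from the subgroups of $\Gamma$ to an abelian group, which vanishes on infinite subgroups. Summing over orbits of edges and vertices, set
\[E_w(X)=\sum_e w(\Gamma_e)-\sum_v w(\Gamma_v).\]
By (T4), both $E_w(X)$ and the first Betti number $b_1(\Gamma\backslash X)$ depend only on the elliptic subgroups of~$X$.

\subsection{Diagrams}
We refer to \cite[Chapter~V]{LS} for small cancellation theory. A group with a $C'(1/12)$ presentation in which no relator is a proper power is torsion-free. Moreover, the faces $\Pi$ of a reduced van Kampen diagram $D$ over a $C'(1/12)$ presentation satisfy
\begin{equation}\label{eq:iso}
\sum_\Pi|\partial\Pi|\le 2|\partial D|.
\end{equation}
Indeed, we may assume that $D$ is a disk. By Greendlinger's lemma, some face has an arc on $\partial D$ covering more than three quarters of its perimeter. Deleting this face and arc shortens $\partial D$ by more than half of that perimeter, and \eqref{eq:iso} follows by induction.

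\section{Limits of splittings over finite groups}\label{sec:limits}

\emph{In this section we prove Theorem~\ref{thm:limit}, the algebraic half of Theorem~\ref{thm:B}.}

\begin{definition}[Cover]
A \emph{cover} of $G$ is a triple $(\Gamma,X,\pi)$, where $\Gamma$ is finitely generated, $X$ is a $\Gamma$-tree, and $\pi\colon\Gamma\to G$ is a surjection which is injective on each vertex stabilizer. The cover is \emph{trivial} if $\Gamma$ is elliptic.
\end{definition}

Fix a finitely generated free group $F$ and a surjection $F\to G$. A sequence of covers $(K_n,T_n,\pi_n)$ \emph{approximates} $G$ if it comes with factorizations $F\to K_n\to G$ into surjections, such that each element of $F$ which is trivial in $G$ is trivial in $K_n$ for all large $n$.

\begin{theorem}\label{thm:limit}
Let $G$ be one-ended, with no infinite locally finite subgroup. Then in any sequence of covers approximating $G$, all but finitely many covers are trivial.
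\end{theorem}

\subsection{Factors}

\begin{definition}[Factor]
Let $X$ be a $\Gamma$-tree. A $\Gamma$-tree $Y$ is \emph{dominated} by $X$ if every subgroup which is elliptic in $X$ is elliptic in $Y$. A \emph{factor} of $\Gamma$ is a vertex stabilizer of a tree dominated by $X$.
\end{definition}

A factor $\Gamma'$ has its own factors, defined using $X|\Gamma'$. By (T2), these are factors of $\Gamma$. The quantity used in the next proof is related to the sum in Linnell's accessibility theorem \cite{Lin}.

\begin{lemma}\label{lem:dcc}
There is no infinite chain $\Gamma=\Gamma_0\supsetneq\Gamma_1\supsetneq\cdots$ in which each group is a factor of the preceding one.
\end{lemma}

\begin{proof}
Let $w(P)=1/|P|$, and for finitely generated $\Delta\le\Gamma$ set $b(\Delta)=E_w(X|\Delta)$. Collapse $X|\Delta$ to a reduced tree, and root a spanning tree of its quotient graph at any vertex $u$. Every other vertex group properly contains the group of the edge leading towards $u$. Hence
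\begin{equation}\label{eq:b}
b(\Delta)\ge\sum_e\frac1{2|\Delta_e|}-\frac1{|\Delta_u|}.
\end{equation}
If $P\le\Delta$ is finite, we can choose $u$ so that $\Delta_u$ contains a conjugate of $P$. This gives $b(\Delta)+1/|P|\ge0$, with equality only if $\Delta=P$.

Now let $\Delta_v$ be a factor of $\Delta$, coming from a tree $Y$. Blowing up each vertex $u$ of $Y$ to $X|\Delta_u$ gives a tree with the same elliptic subgroups as $X|\Delta$. Root a spanning tree of $\Delta\backslash Y$ at $v$, and let $e(u)$ be the edge leading from $u$ towards $v$. Then
\[b(\Delta)-b(\Delta_v)=\sum_{u\ne v}\Big(b(\Delta_u)+\frac1{|\Delta_{e(u)}|}\Big)+\sum_{e}\frac1{|\Delta_e|},\]
where the last sum is over the edges outside the spanning tree. All terms are non-negative, and if they all vanish then $\Delta_v=\Delta$.

An infinite chain would therefore make $b(\Gamma_i)$ strictly decreasing. The edge groups of the reduced trees obtained from $X|\Gamma_i$ have bounded order, so by \eqref{eq:b} their quotient graphs have bounded size. Pass to a subsequence along which the quotient graph and the orders of its edge groups are constant, and the order of each vertex group is non-decreasing in $\mathbb N\cup\{\infty\}$. Along it $b(\Gamma_i)$ is non-decreasing, a contradiction.
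\end{proof}

The next lemma is an application of Stallings folds, as developed in \cite{BF}.

\begin{lemma}\label{lem:fold}
Let $X$ be a $\Delta$-tree, let $T$ be a $K$-tree, and let $\psi\colon\Delta\to K$ be a homomorphism taking elliptic subgroups to elliptic subgroups. Suppose that $\psi$ is not injective, but is injective on every proper factor of $\Delta$. Then $\psi(\Delta)$ is elliptic.
\end{lemma}

\begin{proof}
Suppose not. Consider pairs $(Y,\phi)$, where $Y$ is a $\Delta$-tree dominated by $X$ and $\phi\colon Y\to T$ is a $\psi$-equivariant map sending edges to edges. Such a pair exists: map $X$ equivariantly to $T$, subdivide, and collapse the edges which are sent to points. For any such pair, $\Delta$ fixes no vertex of $Y$. So the vertex stabilizers of $Y$ are proper factors, and $\psi$ is injective on them. Choose a pair minimizing the positive integer
\[\sum_{e\in\Delta\backslash Y}[K_{\phi(e)}:\psi(\Delta_e)].\]

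If $\phi$ were injective, then $\ker\psi$ would fix $Y$ pointwise and so would be trivial. Thus two distinct edges $e_1,e_2$ at some vertex $v$ have the same image. Identifying $ge_1$ with $ge_2$ for all $g\in\Delta$ gives a tree $Y'$ through which $\phi$ factors.

Orient $Y$ by pulling back a $K$-invariant orientation of $T$, chosen so that $e_1$ and $e_2$ start at $v$. Every edge identified with $e_1$ then starts at $v$. So the stabilizer of the folded edge lies in $\Delta_v$, and it therefore embeds in the finite group $K_{\phi(e_1)}$. Hence $Y'$ gives another pair. Either two orbits of edges have merged, or the stabilizer of $e_1$ has strictly grown. In both cases the sum has decreased, a contradiction.
\end{proof}

\subsection{An ordinal complexity}
For the rest of this section, $G$ has no infinite locally finite subgroup. Then $G$ has no infinite strictly ascending chain of finite subgroups. We can therefore assign an ordinal to each finite $P\le G$ by the recursion
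\[\rk(P)=\sup\{\rk(P')+1 : P\subsetneq P'\le G,\ P'\text{ finite}\}.\]
This is invariant under conjugation, and larger groups have smaller rank.

We work in the free abelian group on these ordinals, writing $[P]$ for the basis element $\rk(P)$, and $[P]=0$ if $P$ is infinite. An element is declared positive if the coefficient of its largest ordinal is positive. By Cantor normal form, the elements with non-negative coefficients are well-ordered. If $(\Gamma,X,\pi)$ is a cover, then finite subgroups of $\Gamma$ embed in $G$, so $[P]$ also makes sense for $P\le\Gamma$.

\begin{definition}[Complexity]
The \emph{complexity} of a cover $(\Gamma,X,\pi)$ is the pair
\[\Big(\sum_{e\in\Gamma\backslash X}[\Gamma_e],\ b_1(\Gamma\backslash X)\Big).\]
Complexities are ordered lexicographically. This is a well-ordering.
\end{definition}

\begin{lemma}\label{lem:drop}
Let $(\Gamma,X,\pi)$ be a cover, and let $Y$ be a $\Gamma$-tree which is dominated by $X$ and has strictly more elliptic subgroups. Then there is a cover of smaller complexity, each of whose vertex stabilizers has the same image in $G$ as some vertex stabilizer of $Y$.
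\end{lemma}

\begin{proof}
For a $\Gamma$-tree $Z$ set
\[m(Z)=E_{[\,\cdot\,]}(Z)+\sum_P[P],\]
where $P$ runs over the conjugacy classes of finite subgroups which are maximal among elliptic subgroups. The pair $c(Z)=(m(Z),b_1(\Gamma\backslash Z))$ depends only on the elliptic subgroups of $Z$.

Suppose that $Z$ is reduced and $\Gamma_v$ is finite. If $\Gamma_v$ fixes a neighbor $u$ of $v$, then $u$ lies in the orbit of $v$, and so $\Gamma_u=\Gamma_v$. By induction, the same holds for every vertex $u$ fixed by $\Gamma_v$. Thus the classes $P$ correspond bijectively to the orbits of vertices with finite stabilizer, and $m(Z)=\sum_e[\Gamma_e]$. Since $X$ collapses to a reduced tree, it follows that $c(X)$ is at most the complexity of the given cover.

We claim that $c(Y)<c(X)$. Blow up each vertex $v$ of $Y$ to $X|\Gamma_v$. The result has the same elliptic subgroups as $X$, and we recover $Y$ from it by collapsing one orbit of edges at a time. Elementary collapses preserve $c$, and at least one collapse is not elementary.

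Consider a non-elementary collapse, of an edge $e$ with endpoints $u$ and $v$. The new vertex has infinite stabilizer. The sum $\sum_P[P]$ can only lose terms, because finite subgroups are always elliptic. If $u$ and $v$ lie in different orbits, then $\Gamma_e$ is a proper subgroup of both $\Gamma_u$ and $\Gamma_v$, and the change in $m$ is at most $[\Gamma_u]+[\Gamma_v]-[\Gamma_e]<0$. If they lie in the same orbit, then the change in $m$ is at most $[\Gamma_v]-[\Gamma_e]\le0$, and $b_1$ drops. This proves the claim.

Finally, collapse $Y$ to a reduced tree and apply (T3). This gives a cover of complexity $c(Y)$ with the required vertex stabilizers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $(K_n,T_n,\pi_n)$ approximate $G$. Call a subgroup $V\le G$ \emph{eventually elliptic} if it is the image of a finitely generated subgroup $\tilde V\le F$ whose image in $K_n$ is elliptic for all large $n$. If an element of $F$ maps into $V$, then its image in $K_n$ lies in that of $\tilde V$ for all large $n$. So this property does not depend on the choice of $\tilde V$, and it passes to finitely generated subgroups.

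Consider the covers all of whose vertex stabilizers have eventually elliptic image. The action of $F$ on its Cayley tree is one. Let $(\Gamma,X,\pi)$ be one of least complexity. It suffices to show that $\pi$ is injective. Indeed, $\Gamma$ is then one-ended and so fixes a vertex of $X$. Thus $G$ is eventually elliptic, and taking $\tilde V=F$ gives the theorem.

We first lift $\pi$ to $K_n$. The group $\Gamma$ is obtained from the free product of finitely many vertex groups and a finitely generated free group by imposing finitely many relations. Choose a finite generating set for each of these groups, and for each generator $g$ choose an element of $F$ mapping to $\pi(g)$. For large $n$, the elements chosen for a vertex group $\Gamma_v$ generate an elliptic subgroup of $K_n$, which $\pi_n$ maps isomorphically onto $\pi(\Gamma_v)\cong\Gamma_v$. The finitely many remaining relations also hold in $K_n$ for large $n$. We obtain homomorphisms $\psi_n\colon\Gamma\to K_n$ with $\pi_n\psi_n=\pi$, which take elliptic subgroups to elliptic subgroups. Each element of $\ker\pi$ is killed by $\psi_n$ for all large $n$.

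Suppose that $\pi$ is not injective. By Lemma~\ref{lem:dcc}, there is a factor $\Delta$ such that $\pi$ is not injective on $\Delta$, but is injective on all proper factors of $\Delta$. The same is then true of $\psi_n$ for large $n$. By Lemma~\ref{lem:fold}, $\psi_n(\Delta)$ is elliptic for large $n$, so $\pi(\Delta)$ is eventually elliptic.

Choose a tree dominated by $X$ in which $\Delta$ is a vertex stabilizer, and blow up the vertices in all other orbits using $X$. In the resulting tree $Y$, every vertex stabilizer is conjugate to $\Delta$ or is elliptic in $X$, and so has eventually elliptic image. The group $\Delta$ is not elliptic in $X$, since $\pi$ is not injective on it. Lemma~\ref{lem:drop} now contradicts the minimality of $(\Gamma,X,\pi)$.
\end{proof}

\section{Local cuts}\label{sec:cuts}

\emph{We show that if an annulus in the Cayley graph fails to connect two points, then $G$ has a non-trivial cover in which all short relations hold.}

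\medskip
Let $G_R$ be the group with the same generators as $G$, defined by all relations of $G$ of length at most~$R$.

\begin{proposition}\label{prop:cut}
Let $G$ be infinite, let $r\ge1$ be an integer, and let $x,x'\in\bar B(2r)$ with $\rho=\min\{|x|,|x'|\}>0$. Suppose that no path in $\bar B(6r)\setminus B(\rho/2)$ joins $x$ to $x'$. Then the map $G_{10r}\to G$ factors through a surjection $G_{10r}\to K$, for some non-trivial cover $(K,T,\pi_K)$ of $G$.
\end{proposition}

\begin{proof}
Write $L=G_{10r}$, and let $\pi\colon L\to G$ be the natural map. Let $O$ be the set of vertices of $B(\rho/2)$, and let $U$ be the set of vertices which can be reached from $x$ by a path with vertices in $\bar B(6r)\setminus O$. Let $\alpha$ be the $\F_2$-valued function on edges which equals $1$ precisely on the edges joining $O$ to $U$. On edges with both endpoints in $\bar B(6r)$, it agrees with the coboundary of the indicator function of $U$. A loop of length at most $10r$ which meets $O$ stays in $\bar B(6r)$. Hence $\alpha$ sums to zero along every loop of length at most $10r$.

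However, $\alpha$ is not the coboundary of a finitely supported function. Every vertex lies on a bi-infinite geodesic, so by Lemma~\ref{lem:easy} there are rays from $x$ and from $x'$ which avoid $O$. Such a function would be constant on these rays, and hence would vanish at $x$ and $x'$. But $\alpha$ sums to $1$ along a path from $x'$ to $x$ in $\bar B(2r)$.

Let $\tilde\alpha$ be the pullback of $\alpha$ on those edges of the Cayley graph of $L$ which meet the closed $r$-ball about $1$, extended by zero. Distinct elements of $\ker\pi$ are more than $10r$ apart. So the full pullback of $\alpha$ is the sum of the translates of $\tilde\alpha$ by $\ker\pi$, and a loop of length at most $10r$ meets the $r$-ball about at most one element of $\ker\pi$. It follows that $\tilde\alpha$ sums to zero along such loops, and therefore along all loops.

Let $L$ act by right translation on the spaces $\F_2L$ and $\F_2G$ of finitely supported functions. For $\ell,g\in L$, let $\tilde\delta(\ell)(g)$ be the sum of $\tilde\alpha$ along a path from $g$ to $g\ell$. Then $\tilde\delta\colon L\to\F_2L$ is a derivation. Summing over the fibers of $\pi$ gives a derivation $\delta\colon L\to\F_2G$, whose values on the generators record $\alpha$. By the second paragraph, $\delta$ is not inner.

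Since $L$ is finitely presented, there is an $L$-tree $Y$ whose vertex stabilizers have at most one end \cite{Dun}. For such a stabilizer $V$ we have $H^1(V;\F_2L)=0$, because $V$ is finitely generated, $\F_2L$ is a free $\F_2V$-module, and $H^1(V;\F_2V)=0$. So $\tilde\delta$, and hence $\delta$, is inner on $V$. In particular $\delta$ vanishes on $V\cap\ker\pi$.

Let $M$ be the normal subgroup generated by all the groups $V\cap\ker\pi$. Then $\delta$ vanishes on $M$ and descends to $K=L/M$. By (T3), the action of $K$ on $T=Y/M$ defines a cover of $G$. The derivation $\delta$ is inner on each vertex stabilizer of $T$ but not on $K$, so this cover is non-trivial.
\end{proof}

\section{A family of semidirect products}\label{sec:family}

\emph{We define the groups used for Theorems~\ref{thm:A} and~\ref{thm:C}. Proposition~\ref{prop:upper} produces detours in them, and Proposition~\ref{prop:cross} constrains all detours.}

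\subsection{The construction}\label{sub:data}
We start from the following data:
\begin{itemize}
\item a group $H_0$ with a finite generating set, and an abelian normal subgroup $C$;
\item a surjective homomorphism $\chi\colon C\to\Lambda$ to an additive group;
\item a set $J$ of non-negative integers and, for each $j\in J$, a non-zero element $\beta_j\in\Lambda$ and a real number $t_j\ge\max\{1,\log_2(j+1)\}$.
\end{itemize}

For $j\in J$ and $200j<k\le200j+200$, write $k$ in binary with exactly $\lceil t_j\rceil+8$ digits. Replace each $0$ by $aa$ and each $1$ by $ba$, and prefix the result with $bba$. We call this word the $k$th \emph{block}. Let $U_j(a,b)$ be the product of the first hundred of these blocks, and $V_j(a,b)$ the product of the second hundred. Both words have length between $200t_j$ and $2300t_j$. In them, $bb$ occurs only at the beginnings of blocks.

Set $H=H_0\times\langle y\rangle$, with $y$ of infinite order. Let $\Omega=H/\ker\chi$, with base point $o$. Right multiplication by $C$ induces a free action of $\Lambda$ on $\Omega$, written $\omega+\beta$, which commutes with the left action of $H$. Its orbits correspond to the cosets of $C$ in $H$. Let $N$ be the group with generators $a_\omega,b_\omega$ for $\omega\in\Omega$, and relations
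\begin{equation}\label{eq:rel}
a_\omega=U_j(a_{\omega+\beta_j},b_{\omega+\beta_j}),\qquad b_\omega=V_j(a_{\omega+\beta_j},b_{\omega+\beta_j})\qquad(\omega\in\Omega,\ j\in J).
\end{equation}
The group $H$ acts on $N$ by permuting indices, and we define
\[G=N\rtimes H.\]
It is generated by the generators of $H_0$ together with $y$, $a=a_o$ and $b=b_o$. The retractions of $G$ onto $H$, $H_0$ and $\langle y\rangle$ do not increase length. An element $c\in C$ with $\chi(c)=0$ commutes with $a$ and $b$, while
\begin{equation}\label{eq:conj}
c^{-1}ac=U_j(a,b)\quad\text{and}\quad c^{-1}bc=V_j(a,b)\qquad\text{if }\chi(c)=\beta_j.
\end{equation}

\begin{lemma}\label{lem:sc}
The presentation \eqref{eq:rel} satisfies $C'(1/12)$. If $H_0$ is torsion-free, then so is $G$.
\end{lemma}

\begin{proof}
Each relator consists of one negative letter followed by a positive word with a different index. So it is cyclically reduced and is not a proper power. If its blocks have length $\ell$, then it has length $100\ell+1$. A cyclic subword of length at least $4\ell+2$ contains a positive subword of length $2\ell+1$, and hence a whole block followed by $bb$. This cannot occur in the inverse of a relator. It determines the number $k$ of the block, and its index then determines the relator and the position in it. So pieces have length at most $4\ell+1$. It follows that $N$ is torsion-free, which gives the second statement.
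\end{proof}

\subsection{Pushing paths}

\begin{proposition}\label{prop:upper}
Let $r\ge1$ be an integer, $c\in C$ and $j\in J$. Suppose that every $H$-conjugate $c'$ of $c$ satisfies $|c'|\ge3r$ and $\chi(c')\in\{0,\beta_j\}$. Then
\[\Div_G(r)\le2300\,rt_j+2|c|+14r.\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:easy}, it is enough to find a detour between the endpoints of a geodesic $x_0,\dots,x_k$ in $\bar B(2r)$ with $k\le r$. Let $h_i$ be the image of $x_0^{-1}x_i$ in $H$, and let $c_i=h_i^{-1}ch_i$.

Consider $s=x_i^{-1}x_{i+1}$. If $s\in H$, then $c_i^{-1}sc_{i+1}=s$, so $x_ic_i$ and $x_{i+1}c_{i+1}$ are adjacent. Otherwise $c_{i+1}=c_i$, and by \eqref{eq:conj} these two points are joined by a path of at most $2300t_j$ edges labeled by $a$ and $b$. Every vertex of the resulting path from $x_0c_0$ to $x_kc_k$ has the same image in $H_0$ as some $x_ic_i$. That image has length at least $3r-2r=r$, so the path avoids $B(r)$.

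It remains to join $x_i$ to $x_ic_i$ for $i=0,k$. The coset $x_i\langle y\rangle$ is a geodesic line. Follow it for $3r$ steps in the direction given by Lemma~\ref{lem:easy}(2). Next, read a shortest word for $c_i$ in $H_0$. During this step the image in $\langle y\rangle$ has length at least $r$. Finally, take $3r$ steps back along $x_ic_i\langle y\rangle$. During this step the image in $H_0$ has length at least $r$. As $|c_k|\le|c|+2r$, the total length is as claimed.
\end{proof}

\subsection{Crossing points}\label{sub:cross}
Let $r\ge2$ be an integer, and let $s_1,\dots,s_r\in H_0$ have length at most $1$. Set $s_i=1$ for all other $i\in\Z$. Define $p_i\in G$ by
\[p_0=1,\qquad p_i=p_{i-1}\,a\,y\,s_i.\]
Then $|i|\le|p_i|\le3|i|$. We call a path from $p_{-10r}$ to $p_{10r}$ \emph{avoidant} if its edges labeled by $a$ or $b$ lie outside $B(5r-2)$. Every detour between these two points is avoidant. So a lower bound on the length of avoidant paths is a lower bound for $\Div_G(60r)$.

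\begin{proposition}\label{prop:cross}
Let $\gamma$ be an avoidant path. There are $c_1,\dots,c_r\in C$ and numbers $m_1,\dots,m_r\ge0$ with $\sum m_i\le|\gamma|$ such that:
\begin{enumerate}
\item $\gamma$ passes through $p_1c_1,\dots,p_rc_r$ in this order, and $|c_i|\ge r$ for all $i$.
\item Each $\chi(c_i)$ is a (possibly empty) sum $\pm\beta_{j_1}\pm\dots\pm\beta_{j_k}$ with $t_{j_1}+\dots+t_{j_k}\le m_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write elements of $G$ as $\nu h$, with $\nu\in N$ and $h\in H$. An edge labeled by $a$ leads from $\nu h$ to $\nu a_{ho}h$, and similarly for $b$. The other edges do not change $\nu$. Thus the edges of $\gamma$ labeled by $a$ or $b$ spell a word $w$ in the generators of $N$, with $|w|\le|\gamma|$.

Write $p_i=\nu_ih_i$ and $\omega_i=h_io$, so that $\nu_{i+1}=\nu_ia_{\omega_i}$. Then $w$ is equal in $N$ to $u=a_{\omega_{-10r}}\cdots a_{\omega_{10r-1}}$. Let $D$ be a reduced diagram over \eqref{eq:rel} with boundary $wu^{-1}$. The \emph{color} of an edge of $D$ is the $\Lambda$-orbit of its index. All edges of a face have the same color. The edges of $u$ have distinct colors, since $h_i$ maps to $y^i$.

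For $1\le i\le r$, let $e_i$ be the edge of $u$ labeled by $a_{\omega_i}$. We choose an edge $e_i'$ of $w$ at the initial vertex of $e_i$, as follows. If $e_i$ lies in no face, then the boundary path crosses it a second time, necessarily along $w$. In this case we set $D_i=e_i'=e_i$ and $m_i=0$. Otherwise, let $D_i$ be the maximal disk in $D$ containing $e_i$. Its faces are connected through common edges, so all its edges have one color. Hence every edge of $\partial D_i$ other than $e_i$ belongs to $w$. Let $e_i'$ be the one at the initial vertex of $e_i$, and set $m_i=|\partial D_i|-1$. Different $D_i$ have no common edge, so $\sum m_i\le|\gamma|$.

If $D_i$ is a disk, join $e_i$ to $e_i'$ by a chain of distinct faces in which consecutive faces share an edge. A face coming from $U_j$ or $V_j$ has perimeter more than $200t_j$, and the indices of its edges differ by $0$ or $\pm\beta_j$. By \eqref{eq:iso} applied to $D_i$, the index of $e_i'$ is therefore $\omega_i+\beta$, where $\beta$ is a sum as in (2). If $D_i=e_i$, the same holds with $\beta=0$.

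The edge of $\gamma$ corresponding to $e_i'$ has an endpoint $\nu_ih$ with $ho=\omega_i+\beta$. This endpoint equals $p_ic_i$ for some $c_i\in C$ with $\chi(c_i)=\beta$. As $\gamma$ is avoidant, $|c_i|\ge5r-2-3r\ge r$.

Finally, the midpoints of $e_i$ and $e_i'$ are joined by an arc in $D_i$, and these arcs are pairwise disjoint. By planarity, the edges $e_i'$ occur along $w$ in the same order as the edges $e_i$ occur along $u$.
\end{proof}

\section{Divergence bounds}\label{sec:bounds}

\emph{We make two choices of the data in Section~\ref{sub:data} and compute the resulting divergence. The first gives torsion-free groups, and the second reaches all superadditive functions.}

\medskip
Fix a superadditive function $f$. For $n\ge0$, let $g_n$ be the least of the numbers $1,2,4,\dots$ which is at least $f(2^n)/2^n$. The sequence $g_n$ is non-decreasing, and
\begin{equation}\label{eq:g}
f(2^n)\le2^ng_n\le2f(2^n)+2^n.
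\end{equation}
Since $f$ and $\Div_G$ are non-decreasing, it is enough to compare them along geometric progressions.

\subsection{Torsion-free groups}

\begin{proposition}\label{prop:tf}
If $r\log\log r\preceq f\preceq e^r$, then $f\asymp\Div_G$ for a finitely generated torsion-free group $G$.
\end{proposition}

\begin{proof}
Let $H_0\le GL_3(\Z[1/2])$ be generated by $\operatorname{diag}(1,2,1)$ and the elementary matrices $e_{12}(1)$ and $e_{23}(1)$. Groups of this kind go back to Hall \cite{Hall}. The group $H_0$ is torsion-free, and $C=\{e_{13}(k):k\in\Z\}$ is central. A product of $\ell$ generators has entries of size at most $2^\ell$. Moreover, $e_{13}(k)$ is the commutator of $e_{12}(k)$ and $e_{23}(1)$, and the binary expansion of $k$ gives a short word for $e_{12}(k)$. So there is a constant $A$ with
\[\log_2|k|\le|e_{13}(k)|\le A(1+\log_2|k|)\qquad(k\ne0).\]
Let $\Lambda=\Z$ and $\chi(e_{13}(k))=k$. For every $n\ge0$, set $\beta_n=2^{2^n}$ and $t_n=g_n+\log_2(n+1)$. The resulting group $G$ is torsion-free by Lemma~\ref{lem:sc}.

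Given $r$, choose $n$ with $3r\le2^n<6r$. Proposition~\ref{prop:upper} with $c=e_{13}(\beta_n)$ gives $\Div_G(r)=O(2^nt_n)$. Hence $\Div_G\preceq f+r\log\log r\preceq f$.

Since $f\preceq e^r$, we have $\log t_n=O(2^n)$. So there is an integer $A'\ge2$ such that $|e_{13}(k)|<A'2^n$ whenever $|k|\le t_n\beta_n$. Apply Proposition~\ref{prop:cross} with $r=A'2^n$ and all $s_i=1$. If some $m_i<t_n$, then $\chi(c_i)$ is a sum of fewer than $t_n$ terms $\pm\beta_j$ with $j<n$. This gives $|c_i|<r$, a contradiction. So every avoidant path has length at least $rt_n$, and $\Div_G(60A'2^n)\ge f(2^n)$.
\end{proof}

\subsection{Arbitrary superadditive functions}\label{sub:general}
To pass beyond $e^r$, we will make $C$ locally finite. To get below $r\log\log r$, many scales must share one pair of relators, as there are few short words. This forces $\chi$ to have a kernel, and a detour can cross for free at elements of that kernel. We counter this by letting a group with property (T) move the kernel around.

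Assume that $g_n\to\infty$. Call $n$ \emph{fast} if $g_n>n$, and \emph{slow} otherwise. Set $j(n)=2n+1$ if $n$ is fast, and $j(n)=2\log_2g_n$ if $n$ is slow. Let $J$ be the set of these values, and put $t_{j(n)}=g_n$. This is well defined, and $t_j\ge\max\{1,\log_2(j+1)\}$. Let $\Lambda$ be the $\F_2$-vector space with basis $\{\beta_j\}_{j\in J}$.

Let $Q=SL_3(\F_2[t])$. As a lattice in $SL_3(\F_2((t^{-1})))$, it is finitely generated and has property~(T) \cite[Chapter~1]{BHV}. List the irreducible polynomials $q_0,q_1,\dots$ of $\F_2[t]$ in order of degree. There are at least three of each degree $\ge4$, so $\deg q_n\le n/3+O(1)$. Define $Q$-modules
\[M_n=\F_2\ \text{ for $n$ fast},\qquad M_n=(\F_2[t]/q_n)^3\ \text{ for $n$ slow}.\]
Then $|M_n|=O(2^n)$, and $Q$ is transitive on $M_n\setminus\{0\}$. Choose non-zero linear maps $\lambda_n\colon M_n\to\F_2$, and set
\[C=\bigoplus_{n\ge0}M_n,\qquad\chi\big((x_n)_n\big)=\sum_n\lambda_n(x_n)\beta_{j(n)}.\]
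We now write $C$ additively. For $c\ne0$, the \emph{level} $\lev(c)$ is the index of its last non-zero coordinate. Put $\|c\|=2^{\lev(c)}$ and $\|0\|=0$. The number of elements of level at most $m$ is $2^{O(m^2)}$.

\begin{lemma}\label{lem:H}
There is a finitely generated group $H_0$ which retracts onto $Q$ and contains $C$ as a normal subgroup, with conjugation on $C$ given by the action of $Q$. It has a finite generating set, containing one for $Q$, such that $\|c\|\le|c|\le A\|c\|$ for some integer $A\ge2$ and all $c\in C$.
\end{lemma}

\begin{proof}
Let $\mathcal E=\F_2[Q]$ be the group ring. Consider the group $\tilde H$ of matrices
\[\begin{pmatrix}q&x&z\\0&\tau^k&x'\\0&0&1\end{pmatrix},\qquad q\in Q,\quad k\in\Z,\quad x,z\in\mathcal E[\tau^{\pm1}],\quad x'\in\F_2[\tau^{\pm1}].\]
It is generated by the generators of $Q$ together with $\operatorname{diag}(1,\tau,1)$, $e_{12}(1)$ and $e_{23}(1)$. The matrices $e_{13}(z)$ form a normal subgroup, on which the matrix above acts by $z\mapsto qz$. Choose surjections of $Q$-modules $\theta_n\colon\mathcal E\to M_n$. Map this normal subgroup onto $C$ by $\sum_kz_k\tau^k\mapsto(\theta_n(z_{2^n}))_n$, and let $H_0$ be the quotient of $\tilde H$ by the kernel.

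A product of $\ell$ generators involves only powers $\tau^k$ with $|k|\le\ell$. This gives $\|c\|\le|c|$. The matrix $e_{13}(\tau^{2^n})$ is a commutator of length $O(2^n)$, and it represents a non-zero element of $M_n$. Every other non-zero element of $M_n$ is conjugate to this one by an element of $Q$ of length at most $|M_n|$. So all elements of $M_n$ have length $O(2^n)$, and summing over $n\le\lev(c)$ gives the upper bound.
\end{proof}

Let $G$ be the group defined by these data. Let $\mu$ be the probability measure on $Q$ which gives mass $1/2$ to the identity and spreads the rest uniformly over the generators and their inverses. Let $\mathcal P$ be the associated averaging operator on $\ell^2(C)$. Set
\[Z=\{c\in C\setminus\{0\}:\chi(c)=0,\text{ and $c$ has only slow coordinates}\},\]
and let $1_Z$ denote multiplication by its indicator function.

\begin{lemma}\label{lem:gap}
There is $\kappa\in(0,1)$ such that the operator $1_Z\mathcal P$ has norm at most $\kappa$.
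\end{lemma}

\begin{proof}
Let $c\in Z$. By the Chinese remainder theorem, $Q$ surjects onto any finite product of the groups $SL_3(\F_2[t]/q_n)$. So the orbit of $c$ is the product of the sets $M_n\setminus\{0\}$ over the support of $c$. Once all coordinates but one are fixed, the equation $\chi=0$ allows at most one value of $\lambda_n$ on the remaining coordinate. Since $|M_n|\ge8$, the set $Z$ occupies at most $4/7$ of the orbit.

Let $\Pi$ be the orthogonal projection onto the $Q$-invariant functions. If $\phi$ is supported on $Z$, then $\|\Pi\phi\|_2^2\le\frac47\|\phi\|_2^2$, by the Cauchy--Schwarz inequality on each orbit. By property (T), $\mathcal P$ has norm at most some $\sigma<1$ on $\ker\Pi$. Therefore $\|\mathcal P\phi\|_2^2\le(\frac47+\frac37\sigma^2)\|\phi\|_2^2$. This bounds the norm of $\mathcal P1_Z$, and so of its adjoint $1_Z\mathcal P$.
\end{proof}

The way we use this lemma is borrowed from the study of random walks on expanders \cite{AKS}.

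\begin{proposition}\label{prop:lower}
There is $\epsilon>0$ such that the following holds for all large $n$, with $r=A2^n$. There are $s_1,\dots,s_r\in Q$ of length at most $1$ for which every avoidant path has length more than $\epsilon rg_n$.
\end{proposition}

\begin{proof}
Fix $\epsilon\le1/4$ so small that, for every $r$, an $r$-element set has at most $\kappa^{-r/4}$ subsets of size at least $(1-\epsilon)r$. Let $V$ be the sum of the modules $M_m$ with $m$ slow and $g_m\ge g_n$. Every non-zero element of $V$ has level at least $g_n$.

A \emph{schedule} consists of a set $I\subset\{1,\dots,r\}$ with $|I|\ge(1-\epsilon)r$, and elements $d_1,\dots,d_r\in V$ with $\sum\|d_i\|\le rg_n$. Given a schedule and a sequence $s_1,\dots,s_r$, define
\[\xi_0=0,\qquad\xi_i=s_i^{-1}\xi_{i-1}+d_i.\]
We say that the schedule \emph{fits} the sequence if $\xi_i\in Z$ for all $i\in I$. We show that a short avoidant path gives a schedule which fits, and then that some sequence is fitted by no schedule.

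\medskip\noindent\textbf{Step 1: From paths to schedules.}
Let $\gamma$ be avoidant with $|\gamma|\le\epsilon rg_n$, and take $c_i$ and $m_i$ from Proposition~\ref{prop:cross}. The set $I=\{i:m_i<g_n\}$ has at least $(1-\epsilon)r$ elements. Let $v_i$ be the projection of $c_i$ to $V$.

For $i\in I$, the element $\chi(c_i)$ involves only vectors $\beta_j$ with $t_j<g_n$. It follows that $\chi(v_i)=0$, and that the $m$th coordinate of $c_i$ vanishes whenever $m$ is fast and $g_m\ge g_n$. On the other hand, $|c_i|\ge r$ gives $\lev(c_i)\ge n$. So the last non-zero coordinate of $c_i$ belongs to $V$. Thus $v_i\in Z$.

Let $d_i=0$ for $i\notin I$, and let $d_i=v_i$ for the first $i\in I$. For consecutive elements $i<k$ of $I$, let
\[d_k=v_k-(s_{i+1}\cdots s_k)^{-1}v_i.\]
Then $\xi_i=v_i$ for all $i\in I$. For the first $i\in I$ we have
\[\|d_i\|\le|c_i|\le|p_i|+|p_{-10r}|+|\gamma|\le33r+|\gamma|.\]
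For consecutive $i<k$ in $I$, set $h=y^{k-i}s_{i+1}\cdots s_k$. The label of the part of $\gamma$ from $p_ic_i$ to $p_kc_k$ maps to $c_i^{-1}hc_k$ in $H$, and $d_k$ is the projection to $V$ of $h^{-1}c_i^{-1}hc_k\in C$. So $\|d_k\|$ is at most $2(k-i)$ plus the length of that part. Altogether $\sum\|d_i\|\le2|\gamma|+35r$, which is at most $rg_n$ once $g_n\ge70$. We have found a schedule which fits.

\medskip\noindent\textbf{Step 2: One schedule rarely fits.}
Fix a schedule, and choose $s_1,\dots,s_r$ independently with law $\mu$. Let $\phi_i(v)$ be the probability that $\xi_i=v$ and that $\xi_k\in Z$ for all $k\in I$ with $k\le i$. One obtains $\phi_i$ from $\phi_{i-1}$ by applying $\mathcal P$, translating by $d_i$, and then applying $1_Z$ if $i\in I$. None of these operations increases the $\ell^2$-norm. If $i\in I$ and $d_i=0$, the norm is multiplied by at most $\kappa$, by Lemma~\ref{lem:gap}. At most $rg_n2^{-g_n}\le r/4$ of the $d_i$ are non-zero. Hence $\|\phi_r\|_2\le\kappa^{r/2}$.

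The function $\phi_r$ is supported on the finite submodule $V'=\{v\in V:\|v\|\le rg_n\}$. If $V'\ne0$, then $2^{g_n}\le rg_n$, so $g_n\le r$ and $\log|V'|=O(n^2)$. In either case $|V'|=e^{o(r)}$ as $n\to\infty$. So the schedule fits with probability
\[\|\phi_r\|_1\le|V'|^{1/2}\|\phi_r\|_2\le\kappa^{r/2}e^{o(r)}.\]

\medskip\noindent\textbf{Step 3: There are few schedules.}
There are at most $\kappa^{-r/4}$ choices of $I$. Every allowed sequence $(d_i)$ satisfies $\prod_ie^{-\|d_i\|/g_n^2}\ge e^{-r/g_n}$. So the number of these sequences is at most
\[e^{r/g_n}\Big(\sum_{d\in V}e^{-\|d\|/g_n^2}\Big)^r\le e^{r/g_n}\Big(1+\sum_{m\ge g_n}2^{O(m^2)}e^{-2^m/m^2}\Big)^r=e^{o(r)},\]
because $g_n\to\infty$. Thus the probability that some schedule fits is at most $\kappa^{r/4}e^{o(r)}$. This is less than $1$ for large $n$, and Step~1 completes the proof.
\end{proof}

\section{Main theorems}\label{sec:main}

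\emph{We now deduce the statements of the introduction.}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If the sequence $g_n$ is bounded, then $f\asymp r$ and we take $G=\Z^2$. Otherwise, let $G$ be the group of Section~\ref{sub:general}.

Given $r$, choose $n$ with $3r\le2^n<6r$, and a non-zero $c\in M_n$. Every $H$-conjugate of $c$ lies in $M_n\setminus\{0\}$. So it has length between $2^n$ and $A2^n$, and its image under $\chi$ is $0$ or $\beta_{j(n)}$. Proposition~\ref{prop:upper} gives $\Div_G(r)=O(2^ng_n)$. In particular, $G$ is one-ended. Proposition~\ref{prop:lower} gives $\Div_G(60A2^n)\ge\epsilon2^ng_n$ for all large $n$. By \eqref{eq:g}, $\Div_G\asymp f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that the hypothesis of Proposition~\ref{prop:cut} holds for infinitely many $r$. We then obtain non-trivial covers which approximate $G$. If $G$ has no infinite locally finite subgroup, this contradicts Theorem~\ref{thm:limit}. If $G$ has property (T), then it is a quotient of a finitely presented group with property (T) \cite[Theorem~6.7]{Sha}. That group surjects onto $G_R$ for all large $R$. So every action of $G_R$ on a tree has a fixed point, which is again a contradiction.

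Thus, for large $r$, any two non-trivial elements of $\bar B(2r)$ are joined by a detour inside $\bar B(6r)$. A shortest such path visits no vertex twice, so its length is at most the number of vertices of $\bar B(6r)$. By Lemma~\ref{lem:easy}(1), $\Div_G\preceq e^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Clearly (1) implies (2). Theorem~\ref{thm:B} shows that (2) implies (3), and Proposition~\ref{prop:tf} shows that (3) implies (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
(1) Let $r_k=2^{2^k}$. Define $f(r)=r\exp(r_{k+1}^2)$ for $r_k\le r<r_{k+1}$, and $f(r)=r$ for $r<2$. Then $f$ is superadditive and $f(r)\ge e^{r^2}$ for $r\ge2$. For each $A\ge1$ we have $f(Ar_k+A)\le2Af(r_k)$ for large $k$. So $e^rf\not\preceq f$, and Theorem~\ref{thm:A} provides the group.

(2) Let $P$ be the group of Section~\ref{sub:general} for $f(r)=re^{r^2}$. Let $K$ be an infinite torsion-free hyperbolic group with property (T). Then $P*K$ is hyperbolic relative to $P$, and $K$ is a suitable subgroup in the sense of \cite{Osin}. By \cite[Theorem~2.4]{Osin}, $P*K$ has a quotient $G_1$ onto which $K$ surjects, and which is hyperbolic relative to a proper subgroup isomorphic to $P$. The group $G_1$ is infinite and has property (T). So it is one-ended, and $\Div_{G_1}\preceq e^r$ by Theorem~\ref{thm:B}.

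Next, let $\Sigma$ be a closed surface group of genus two. Form $G_2=P*_{\langle y\rangle}\Sigma$ by identifying $y$ with a standard generator of $\Sigma$. As an amalgam of one-ended groups over an infinite subgroup, $G_2$ is one-ended. Since $\Sigma$ is hyperbolic relative to $\langle y\rangle$, the group $G_2$ is hyperbolic relative to $P$ \cite[Theorem~0.1]{Dah}. Killing the other standard generators of $\Sigma$ gives retractions of $G_2$ onto $P$ and onto $\langle y\rangle$ which do not increase length.

Consider a detour in $G_2$ between the points $p_{-10r}$ and $p_{10r}$ provided by Proposition~\ref{prop:lower}. Each of its excursions out of $P$ begins and ends in the same coset of $\langle y\rangle$, and can be replaced by a path in that coset which is no longer. This introduces no edges labeled by $a$ or $b$, so the result is an avoidant path in $P$. Therefore $\Div_{G_2}\succeq e^{r^2}$, and $\Div_{G_2}\not\asymp\Div_{G_1}$.
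\end{proof}

\end{document}
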